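\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ampl}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hb}{\hat\beta}
\newcommand{\hl}{\hat\lambda}
\newcommand{\hm}{\hat\mu}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nn}[theorem]{Notation}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{rmk}[theorem]{Remark}
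\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*}

\title{The loop amplituhedron form is not positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Arkani-Hamed, Hodges and Trnka conjectured that the canonical form of the amplituhedron is positive inside the amplituhedron at every loop order. We disprove this conjecture. At all sufficiently large loop orders the form takes both signs, already for four particles, and so does the integrand of the logarithm of the amplitude.
\end{abstract}
\maketitle

The amplituhedron of Arkani-Hamed and Trnka \cite{AHT} is a semialgebraic space whose canonical form is meant to be the integrand of planar $\mathcal N=4$ SYM. One computes the form by cutting the space into tiles and adding their logarithmic forms. That the BCFW recursion provides a tiling was proved in \cite{ELT} at tree level, in \cite{Tes} at one loop, and in \cite{Gal} at all loop orders.

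The form of a tile is positive on that tile, but has no definite sign on the others. Arkani-Hamed, Hodges and Trnka \cite{AHHT} conjectured that the sum is nevertheless positive throughout the amplituhedron, for every number of particles, helicity and loop order. They tested the four point integrand numerically through five loops, and reported similar evidence for the logarithm of the amplitude. Their conjecture is a main reason to expect a \emph{dual amplituhedron}, whose volume would be the integrand \cite{AHHT,HLTZ}. It also motivates recent work on positivity of integrated amplitudes, see \cite{Ram}. We show that it is false.

\begin{theorem*}
There is an $L_0$ such that for every $L\geq L_0$ the canonical form of the four point $L$-loop amplituhedron is negative on a nonempty open subset of the amplituhedron.
\end{theorem*}

In particular, the form is not a volume, nor the integral of a positive function against a positive measure, nor a sum of terms which are each nonnegative on the amplituhedron.

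This paper contains:
\begin{itemize}
\item A description of a boundary of the amplituhedron with $2N+1$ loops. It splits into $N!$ parts, indexed by \emph{tours}.
\item A closed formula for the canonical form of each part, in terms of transfer matrices.
\item The effect of further \emph{soft} loops. Each multiplies the form of a tour by an explicit positive weight.
\item A family of tours whose forms are negative at a point belonging to another tour, and a choice of soft loops which makes this family dominate.
\item The failure of positivity, for four particles, for the logarithm of the amplitude, and for more particles and other helicities.
\end{itemize}

The mechanism is the following. On our boundary, $N$ chains of two loops join a loop $P$ to an external line $Q$. A tour records the order in which the chains are arranged around the axis from $P$ to $Q$. A given point realizes one tour, but the residue at that point is a sum over all of them. If a tour winds an even number of times around the axis, some of its terms acquire a minus sign, and its total can be negative. On its own this contribution is far too small to matter. The weights of soft loops, however, can be made to prefer exactly these tours, and as in the tensor power trick we can repeat the same soft loops as often as we like.

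The method of computing cuts from faces of the amplituhedron goes back to \cite{AHT2}, see also \cite{LYS}. The role of orientations was clarified in \cite{DHS}. Our parameterizations by linear relations are modeled on the Grassmannian description of on-shell diagrams \cite{ABCGPT}, and the weight of a soft loop is a form of the rung rule of \cite{BRY}. Our treatment of canonical forms follows \cite{BD}. No tiling theorem is used.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Background: The loop amplituhedron, its canonical form, and positivity}

\subsection{The four point amplituhedron}
\begin{nn}
Let $\ee_1,\dots,\ee_4$ be the standard basis of $\R^4$, and put $X_{ij}=\ee_i\wedge\ee_j$. We represent a plane in $\R^4$ by a decomposable bivector $\ell=\sum_{i<j}p_{ij}X_{ij}$, so that $p_{13}p_{24}=p_{12}p_{34}+p_{14}p_{23}$. The pairing defined by $\ell\wedge\ell'=\lr{\ell,\ell'}\,\ee_1\wedge\ee_2\wedge\ee_3\wedge\ee_4$ is
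\[\lr{\ell,\ell'}=p_{12}p'_{34}+p_{34}p'_{12}+p_{14}p'_{23}+p_{23}p'_{14}-p_{13}p'_{24}-p_{24}p'_{13}.\]
We write $d\ell$ for the standard top form of weight $4$ on $\Gr_{2,4}$. In every chart by $2\times2$ matrices it is a constant multiple of the Lebesgue form. Its weight is even, so it orients $\Gr_{2,4}$.
\end{nn}

\begin{definition}[\cite{AHT,AHT2}]
A \emph{loop} is a plane with all $p_{ij}>0$. The \emph{four point $L$-loop amplituhedron} $\Ampl^L$ is the set of tuples of loops $(\ell_1,\dots,\ell_L)$ with $\lr{\ell_i,\ell_j}>0$ for all $i\neq j$. It is oriented by $\prod_i d\ell_i$.
\end{definition}

This is the interior of the space denoted $\Ampl^L_{4,0,4}$ in \cite{Tes}.

\subsection{Canonical forms}
A \emph{region} is an oriented open semialgebraic set $S$ of real points of a smooth $d$-dimensional variety $X$. We ignore subsets of smaller dimension. If $X^\circ\subseteq X$ is a small enough Zariski open set, $S$ is a union of oriented components of $X^\circ(\R)$. It therefore has a class in the Borel--Moore homology of $X^\circ(\C)$, which Poincar\'e duality identifies with a class $[S]\in H^d(X^\circ(\C),\C)$.

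We use two facts from mixed Hodge theory \cite{Del,PS}. First, this group has Deligne's splitting $\bigoplus I^{p,q}$, which is compatible with morphisms and tensor products of mixed Hodge structures. Second, its subspace $F^d=\bigoplus_q I^{d,q}$ is the space of $d$-forms on $X^\circ$ with logarithmic poles at infinity.

\begin{definition}\label{def:can}
The \emph{canonical form} $\Omega(S)$ is the $I^{d,d}$ component of $[S]$. We fix the universal constant in Poincar\'e duality so that $\Omega(\R^d_{>0})=d\log t_1\wedge\dots\wedge d\log t_d$.
\end{definition}

\begin{lemma}\label{lem:can}
\begin{enumerate}
\item $\Omega(S)$ is a real rational form, independent of $X^\circ$ and invariant under birational maps. It is additive under disjoint unions, and changes sign with the orientation.
\item $\Omega(S\times S')=\Omega(S)\wedge\Omega(S')$.
\item $\Omega(S)$ has at most a simple pole along each divisor $E$, and its residue is the canonical form of the oriented boundary of $S$ along $E$. If this boundary is empty there is no pole.
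\end{enumerate}
\end{lemma}
\begin{proof}
Restriction to an open set, the K\"unneth map and the residue map $H^d(X^\circ)\to H^{d-1}(E^\circ)(-1)$, where $E^\circ\subseteq E$ is a small open set, are morphisms of mixed Hodge structures. Hence they respect the splitting. Under Poincar\'e duality they become restriction, product and boundary of Borel--Moore chains, up to universal signs which are determined by the case of an orthant. Finally, $S$ is fixed by complex conjugation. Thus $[S]$ is fixed by the conjugation of algebraic de Rham cohomology, which preserves the splitting, and $\Omega(S)$ is real.
\end{proof}

\begin{rmk}
By Lemma \ref{lem:can}, if $S$ is tiled by birational diffeomorphic images of orthants, then $\Omega(S)$ is the sum of the logarithmic forms of the tiles, each with the sign which is positive on its tile. This is the prescription of \cite{AHT,AHBL} for the integrand. For genus zero pairs $F^d=I^{d,d}$, and $\Omega(S)$ is the form of Brown and Dupont \cite{BD}. We use Definition \ref{def:can} only through Lemma \ref{lem:can} and the form of an orthant.
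\end{rmk}

All our boundaries are of the following kind.

\begin{obs}\label{obs:res}
Let $t$ be a local equation of $E$. Suppose that near the generic points of $E$ the region $S$ is given by $t>0$ and $t^{e_i}g_i>0$, $i=1,\dots,r$, where no $g_i$ vanishes identically on $E$. Then the boundary of $S$ is $\{g_i|_E>0\}$. We orient it so that $S$ is locally $\{t>0\}$ times its boundary.

If a form has at most a simple pole along $E$, and its residue has a given sign at a generic point of the boundary, then the form has that sign on a nonempty open subset of $S$. The same holds for iterated residues.
\end{obs}

\subsection{The positivity conjecture}
Define the \emph{integrand} $\I_L$ by $\Omega(\Ampl^L)=\I_L\prod_i d\ell_i$. For example $\I_1=1/(p_{12}p_{23}p_{34}p_{14})$. By Lemma \ref{lem:can} the poles of $\I_L$ are simple, and lie where some $\lr{\ell_i,\ell_j}$, or one of $p_{12},p_{23},p_{34},p_{14}$ of some loop, vanishes. The integrand of the logarithm of the amplitude is
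\begin{equation}\label{eq:log}
\I_L^{\log}=\sum_{\Pi}(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{B\in\Pi}\I_{|B|}\big((\ell_i)_{i\in B}\big),
\end{equation}
where $\Pi$ runs over the set partitions of $\{1,\dots,L\}$. The four point case of the conjecture of \cite{AHHT} says that $\I_L>0$ on $\Ampl^L$ for every $L$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an $L_0$ such that for every $L\geq L_0$ each of $\I_L$ and $\I_L^{\log}$ takes both positive and negative values on $\Ampl^L$.
\end{theorem}

Theorem \ref{thm:nk} extends the statement on $\I_L$ to other particle numbers and helicities, with the same $L_0$.

\section{The rung boundary}

\subsection{Rungs}
\begin{nn}
Put $\uu_1=\ee_1-\ee_4$, $\uu_2=\ee_2+\ee_3+\ee_4$, and
\[P=\uu_1\wedge\uu_2=X_{12}+X_{13}+X_{14}+X_{24}+X_{34},\qquad Q=X_{23}.\]
Let $U,U'$ be the planes of $P,Q$. Then $\R^4=U\oplus U'$ and $\lr{P,Q}=1$. We define area forms on $U$ and on $U'$ by
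\[\alpha\wedge\lambda=[\alpha\lambda]P\quad(\alpha,\lambda\in U),\qquad \mu\wedge\beta=[\beta\mu]Q\quad(\beta,\mu\in U').\]
Angles are measured using these orientations.
\end{nn}

\begin{definition}
A \emph{rung} is a quadruple $\alpha,\lambda\in U$, $\beta,\mu\in U'$ with $[\alpha\lambda]>0$ and $[\beta\mu]>0$. It determines two planes
\[a=\alpha\wedge(\lambda+\mu),\qquad b=(\lambda+\mu)\wedge\beta .\]
Rescaling $\alpha$, $\beta$ or $\lambda+\mu$ by a positive number, or negating the whole quadruple, gives the same planes. So rungs represent points of $\mathbb P^1\times\mathbb P^1\times\mathbb P^3$. We orient this space by the product $\omega$ of the three standard forms $[\alpha\, d\alpha]$, $[\beta\, d\beta]$ and the contraction of $d^2\lambda\, d^2\mu$ with the Euler field.
\end{definition}

We have $\lr{P,a}=\lr{a,b}=\lr{b,Q}=0$, $\lr{a,Q}=[\alpha\lambda]$ and $\lr{b,P}=[\beta\mu]$. For two rungs,
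\begin{equation}\label{eq:pair}
\begin{gathered}
\lr{a_i,a_j}=[\alpha_i\alpha_j][\mu_i\mu_j],\qquad \lr{b_i,b_j}=[\lambda_i\lambda_j][\beta_i\beta_j],\\
\lr{a_i,b_j}=[\alpha_i\lambda_i][\beta_j\mu_j]-[\alpha_i\lambda_j][\beta_j\mu_i].
\end{gathered}
\end{equation}

\begin{definition}\label{def:R}
Fix $N\geq1$. \emph{External data} consist of two rungs, labeled $0$ and $N+1$, with $[\beta_0\beta_{N+1}]>0$ and
\begin{equation}\label{eq:ext}
\alpha_{N+1}=-\alpha_0,\qquad \mu_{N+1}=-\mu_0,\qquad \lambda_{N+1}=\theta\alpha_{N+1}-\lambda_0\quad\text{for some }\theta>0 .
\end{equation}
The \emph{standard} data are $\alpha_0=\uu_1$, $\lambda_0=\uu_2$, $\beta_0=-\ee_3$, $\beta_{N+1}=-\ee_2$, $\mu_0=\beta_0+\beta_{N+1}$, $\theta=1$. For them
\[a_0=a_{N+1}=X_{14},\qquad b_0=X_{34},\qquad b_{N+1}=X_{12}.\]
Given external data, the \emph{rung boundary} $\Reg$ is the space of rungs $1,\dots,N$ such that the pairings \eqref{eq:pair} are positive for all distinct $i,j\in\{0,\dots,N+1\}$ with $\{i,j\}\neq\{0,N+1\}$. It is oriented by $\prod_i\omega_i$.
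\end{definition}

Any external data can be brought to the standard ones by $\GL^+(U)\times\GL^+(U')$ and positive rescalings. We use the standard data unless we say otherwise.

\begin{lemma}\label{lem:cut}
Let $L\geq 2N+1$. Name the loops $\ell_0,a_1,b_1,\dots,a_N,b_N$, and call the others \emph{spectators}. Take the iterated boundary of $\Ampl^L$ along $p_{23}(\ell_0)=0$, and then along $\lr{a_i,\ell_0}=0$, $\lr{b_i,Q}=0$, $\lr{a_i,b_i}=0$ for $i=1,\dots,N$.

The result is birational to the product of $\R^3_{>0}$ with the following region. Its points consist of a point of $\Reg$ and of spectator loops which pair positively with each other and with $P,a_i,b_i$. Up to a global sign, the induced orientation is the product orientation.
\end{lemma}
\begin{proof}
The positive diagonal torus preserves $\Ampl^L$. Modulo scalars it acts simply transitively, with a rational inverse, on the facet $p_{23}(\ell_0)=0$. We split off this $\R_{>0}^3$ and put $\ell_0=P$.

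A generic solution of the remaining equations is given by rungs, with $\alpha_i$ spanning $a_i\cap P$, $\beta_i$ spanning $b_i\cap Q$, and $\lambda_i+\mu_i$ spanning $a_i\cap b_i$. By \eqref{eq:pair} no other pairing vanishes identically, so Observation \ref{obs:res} applies. The conditions defining $\Reg$ are precisely the remaining inequalities, except for the positivity of $p_{13}$ and $p_{24}$ of $a_i$ and $b_i$. This is automatic. The two coordinates have the same sign by the Pl\"ucker relation. If they were negative for $a_i$ we would get $\lr{a_i,P}>0$, and if they were negative for $b_i$ we would get $\lr{a_i,b_i}>0$.

For the orientation, choose a basis of $U'$ with $[\vv_1\vv_2]=1$, and use the chart
\[\ell=(\uu_1+x\uu_2+w\vv_2)\wedge(\vv_1+z\vv_2+y\uu_2).\]
Here $\lr{\ell,P}=w$, $\lr{\ell,Q}=y$, and $\lr{\ell,\ell'}=(x-x')(z-z')-(y-y')(w-w')$. Give $a$ the unprimed and $b$ the primed coordinates. The form
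\[\frac{da\,db}{\lr{a,P}\lr{b,Q}\lr{a,b}\lr{a,Q}^2\lr{b,P}^2}\]
is positive on the amplituhedron, so its triple residue is positive on the boundary. On the boundary $w=y'=0$ and $yw'=-(x-x')(z-z')$. The rung is $\alpha=\uu_1+x\uu_2$, $\beta=\vv_1+z'\vv_2$, $\lambda=\rho(\uu_1+x'\uu_2)$, $\mu=\vv_1+z\vv_2$, where $y=\rho(x'-x)$. Up to a constant, the residue is
\[\frac{dx\,dz\,dx'\,dz'\,d\rho}{\rho\,(x-x')^2(z-z')^2}=\pm\frac{\omega}{[\alpha\lambda]^2[\beta\mu]^2}.\qedhere\]
\end{proof}

\subsection{Tours, levels and links}
\begin{definition}
A \emph{tour} is a sequence $\sigma=(0,\sigma_1,\dots,\sigma_N,N+1)$, where $\sigma_1,\dots,\sigma_N$ is a permutation of $1,\dots,N$. Its \emph{steps} are its $N+1$ consecutive pairs.

At a point of $\Reg$ choose the signs of the rungs so that $[\alpha_0\alpha_i]>0$ for $1\le i\le N$. The counterclockwise order of the $\alpha_i$ is a tour. This gives a decomposition $\Reg=\bigsqcup_\sigma\Reg_\sigma$.
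\end{definition}

To describe $\Reg_\sigma$ we relabel the rungs so that $\sigma=(0,1,\dots,N+1)$, and we allow arbitrary external data. A hat denotes a real lift of the argument of a vector. Since $\lr{a_i,a_j}>0$, on $\Reg_\sigma$ we can choose lifts with
\begin{equation}\label{eq:lifts}
\begin{gathered}
\ha_0<\dots<\ha_{N+1}=\ha_0+\pi,\qquad \hm_0<\dots<\hm_{N+1}=\hm_0+\pi,\\
0<\hl_i-\ha_i<\pi,\qquad 0<\hm_i-\hb_i<\pi .
\end{gathered}
\end{equation}
We extend the labels to all integers. Rung $i+N+2$ is minus rung $i$, and its arguments are larger by $\pi$.

\begin{definition}
For a pair of rungs $(i,j)$ and a number $r$ put
\[\nu=\lambda_i-r\lambda_j,\qquad \nu'=\mu_i-r\mu_j .\]
We call $r>0$ a \emph{link} if $[\alpha_i\nu],[\nu\alpha_j],[\beta_i\nu'],[\nu'\beta_j]\geq0$. When $[\alpha_i\alpha_j],[\beta_i\beta_j]>0$, this says that $\nu$ lies in the cone spanned by $\alpha_i,\alpha_j$, and $\nu'$ in the cone spanned by $\beta_i,\beta_j$.
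\end{definition}

By \eqref{eq:ext}, the pair $(N+1,N+2)$ has the link $r=1$, with $\nu=\theta\alpha_{N+1}$ and $\nu'=0$.

\begin{lemma}\label{lem:levels}
A generic configuration satisfying \eqref{eq:lifts} lies in $\Reg_\sigma$ if and only if there are \emph{levels} $\epsilon_0,\dots,\epsilon_{N+1}\in\{0,1\}$ with $\epsilon_0=\epsilon_{N+1}$, such that:
\begin{enumerate}
\item The sequences $\hl_i-\pi\epsilon_i$ and $\hb_i+\pi\epsilon_i$ are increasing.
\item Every \emph{flat} step, meaning a step $(i,i+1)$ with $\epsilon_i=\epsilon_{i+1}$, has a link.
\end{enumerate}
The levels are unique if we take a constant sequence to be $0$.
\end{lemma}
\begin{proof}
For $i<j<i+N+2$ put $\tau_{ij}=\lfloor(\hl_j-\hl_i)/\pi\rfloor$ and $\tau'_{ij}=\lfloor(\hb_j-\hb_i)/\pi\rfloor$. By \eqref{eq:lifts} both lie in $\{-1,0,1\}$, and
\begin{equation}\label{eq:cases}
\begin{aligned}
\tau_{ij}=1&:\ \ha_i<\hl_i<\hl_j-\pi<\ha_j, &\quad \tau_{ij}=-1&:\ \ha_j<\hl_j<\hl_i<\ha_i+\pi,\\
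\tau'_{ij}=1&:\ \hm_i<\hb_i+\pi<\hb_j<\hm_j, &\quad \tau'_{ij}=-1&:\ \hb_j<\hb_i<\hm_i\le\hm_j<\hb_j+\pi .
\end{aligned}
\end{equation}
Thus if $\tau_{ij}\neq0$ then $[\alpha_i\lambda_j]$ and $[\alpha_j\lambda_i]$ both have sign $-\tau_{ij}$. If $\tau'_{ij}\neq0$ then $[\beta_i\mu_j]$ and $[\beta_j\mu_i]$ both have sign $-\tau'_{ij}$. In particular, $\tau_{ij}=-\tau'_{ij}\neq0$ implies $\lr{a_i,b_j},\lr{a_j,b_i}>0$.

\smallskip\noindent\textbf{Necessity.}
Let $0\le i<j\le N+1$. The inequality $\lr{b_i,b_j}>0$ says that $\tau_{ij},\tau'_{ij}$ have the same parity. Suppose $\tau_{ij}=\tau'_{ij}\ne0$. Then $[\lambda_i\lambda_j]$ and $[\beta_i\beta_j]$ are negative. The identity
\begin{equation}\label{eq:plucker}
[\alpha_i\lambda_i][\alpha_j\lambda_j]-[\alpha_i\lambda_j][\alpha_j\lambda_i]=[\alpha_i\alpha_j][\lambda_i\lambda_j]
\end{equation}
and its analogue in $U'$ give
\[[\alpha_i\lambda_j][\beta_j\mu_i]\cdot[\alpha_j\lambda_i][\beta_i\mu_j]>[\alpha_i\lambda_i][\beta_j\mu_j]\cdot[\alpha_j\lambda_j][\beta_i\mu_i].\]
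Both products on the left are positive, so this contradicts $\lr{a_i,b_j},\lr{a_j,b_i}>0$. Hence $\tau'_{ij}=-\tau_{ij}$. For the pair $(0,N+1)$ both numbers vanish, by Definition \ref{def:R}.

Put $\epsilon_0=0$ and $\epsilon_{i+1}=\epsilon_i+\tau_{i,i+1}$. Then (1) holds. Since $\hl_{N+1}-\hl_0$ and $\hb_{N+1}-\hb_0$ are less than $\pi$, (1) forces $\epsilon_{N+1}=0$. It follows that $\epsilon_j-\epsilon_i=\tau_{ij}$ for all $i<j$. So the levels take at most two consecutive values, and we shift them into $\{0,1\}$.

For a flat step $(i,j)$ put
\begin{equation}\label{eq:rstar}
r^*=\max\Big\{0,\ \frac{[\alpha_j\lambda_i]}{[\alpha_j\lambda_j]},\ \frac{[\beta_j\mu_i]}{[\beta_j\mu_j]}\Big\}.
\end{equation}
This is the least $r\ge0$ with $[\nu\alpha_j],[\nu'\beta_j]\ge0$. At $r=0$ the brackets $[\alpha_i\nu],[\beta_i\nu']$ are positive. At the second number in \eqref{eq:rstar} they are positive multiples of $[\alpha_i\alpha_j][\lambda_i\lambda_j]$ and $\lr{a_j,b_i}$. At the third they are positive multiples of $\lr{a_i,b_j}$ and $[\beta_i\beta_j][\mu_i\mu_j]$. So they are positive at $r^*$, and every slightly larger $r$ is a link.

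\smallskip\noindent\textbf{Sufficiency.}
Extend the levels periodically. Condition (1) gives $\tau_{ij}=-\tau'_{ij}=\epsilon_j-\epsilon_i$. This settles $\lr{b_i,b_j}>0$ for all pairs, and $\lr{a_i,b_j}>0$ for pairs on different levels.

Let $i<j<i+N+2$ be on the same level, and not a translate of $(0,N+1)$. We claim that $(i,j)$ has a link. If all rungs in between are on this level, multiply the links of the consecutive pairs. The resulting $\nu,\nu'$ are nonnegative combinations of the consecutive ones, so they lie in the required cones. If some rung in between is on a higher level, \eqref{eq:cases} gives $[\alpha_j\lambda_i],[\beta_j\mu_i]<0$, and every small $r$ is a link. If it is on a lower level, \eqref{eq:cases} gives $[\alpha_i\lambda_j],[\beta_i\mu_j]<0$, and every large $r$ is a link.

Now consider $\lr{a_i,b_j}$. It is positive if $[\alpha_i\lambda_j]$ and $[\beta_j\mu_i]$ have opposite signs. If both are positive, multiply the link inequalities $[\alpha_i\lambda_i]\geq r[\alpha_i\lambda_j]$ and $r[\beta_j\mu_j]\geq[\beta_j\mu_i]$. The other two link inequalities treat $\lr{a_j,b_i}$ in the same way. If both factors are negative, apply the positive case to the pair $(j,i+N+2)$, for which both change sign. By genericity the resulting inequalities are strict.
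\end{proof}

\section{The canonical form of a tour}

\begin{definition}\label{def:F}
For an ordered pair of rungs $f=(i,j)$, with $\nu,\nu'$ as above, put
\[R_f(r)=\frac{1}{r\,[\alpha_i\nu][\nu\alpha_j][\beta_i\nu'][\nu'\beta_j]}.\]
For $p=0,\dots,4$ let $q_p(f)$ be the sum of the residues of $r^pR_f(r)\,dr$ at the three zeros of $r[\nu\alpha_j][\nu'\beta_j]$. Put
\[c_-(f)=\frac1{[\alpha_i\alpha_j][\beta_i\beta_j]},\qquad
c_+(f)=\frac1{[\alpha_i\lambda_i][\alpha_j\lambda_j][\beta_i\mu_i][\beta_j\mu_j][\lambda_i\lambda_j][\mu_i\mu_j]}.\]
For a tour $\sigma$, with products taken over its steps in order, define
\begin{equation}\label{eq:F}
F_\sigma=\tr\prod_{f}\begin{pmatrix}q_0(f)&c_+(f)\\c_-(f)&q_4(f)\end{pmatrix}+4\prod_f q_1(f)+6\prod_f q_2(f)+4\prod_f q_3(f).
\end{equation}
\end{definition}

\begin{obs}\label{obs:sign}
Negating one of the two rungs of $f$ preserves $c_\pm(f)$, and multiplies $q_p(f)$ by $(-1)^p$, as one sees from the substitution $r\mapsto -r$. Hence $F_\sigma$ does not depend on the signs of the rungs $1,\dots,N$. Under $\GL^+(U)\times\GL^+(U')$ and positive rescalings it is multiplied by a positive factor, independent of $\sigma$.
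\end{obs}

This section proves the following formula.

\begin{prop}\label{prop:F}
For the standard external data, $\Omega(\Reg_\sigma)=F_\sigma\prod_{i=1}^N\omega_i$.
\end{prop}
\begin{proof}
We again take $\sigma=(0,1,\dots,N+1)$. We will cut a product of $\Reg_\sigma$ with an orthant into pieces, each birational to an orthant.

\smallskip\noindent\textbf{Step 1 - freeing the external data.}
Keep $\alpha_0,\beta_0,\beta_{N+1}$ standard, but let $\lambda_0,\mu_0,\theta$ vary. For $1\le i\le N$ regard $\lambda_i,\mu_i$ as vectors, with no identification by scaling, and normalize
\[\alpha_i=\uu_2-x_i\uu_1,\qquad \beta_i=\pm(\beta_0+z_i\beta_{N+1}).\]
The shears of $U$ which fix $\uu_1$ act freely on these configurations. Let $\Reg'$ be the quotient. It has two slices, $\lambda_0=\rho\uu_2$ and $x_1=0$. The shear which passes from one to the other is birational, and identifies, up to sign, the two volume forms
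\[\Upsilon=d\theta\;\rho\,d\rho\;d^2\mu_0\prod_{i=1}^N dx_i\,dz_i\,d^2\lambda_i\,d^2\mu_i
\quad\text{and}\quad
d\theta\prod_{i=2}^Ndx_i\prod_{i=1}^Ndz_i\prod_{i=0}^Nd^2\lambda_i\,d^2\mu_i .\]
On the first slice, the diagonal tori of $\GL(U)$ and $\GL(U')$ and the scalings of $(\lambda_i,\mu_i)$ identify $\Reg'$ with $\R_{>0}^{N+4}\times\Reg_\sigma$. It is therefore enough to prove
\begin{equation}\label{eq:goal}
\Omega(\Reg')=\theta^{-1}F_\sigma\,\Upsilon
\end{equation}
on the second slice, and then to evaluate at the standard data on the first.

\smallskip\noindent\textbf{Step 2 - the pieces and their parameters.}
A \emph{piece} is obtained by fixing the levels and, for every flat step, which of the three numbers in \eqref{eq:rstar} is largest. Put $\tilde\beta_i=(-1)^{\epsilon_i}\beta_i$. The $\alpha_i$ and the $\tilde\beta_i$ are in counterclockwise order, which means $0=x_1<\dots<x_N$ and $0<z_1<\dots<z_N$. Together with $\theta>0$ this is an orthant, whose form has the density
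\begin{equation}\label{eq:chain}
\frac1\theta\prod_{f=(i,j)}\frac1{[\alpha_i\alpha_j][\tilde\beta_i\tilde\beta_j]}.
\end{equation}

For a flat step $f=(i,j)$ consider five parameters: $r$, the coefficients of $\nu$ in the basis $\alpha_i,\alpha_j$, and the coefficients of $\nu'$ in the basis $\beta_i,\beta_j$. Their logarithmic form is
\[[\alpha_i\alpha_j][\beta_i\beta_j]\,R_f(r)\,dr\,d^2\nu\,d^2\nu' .\]
The prefactor cancels the factor of $f$ in \eqref{eq:chain}. On a piece we set $r=r^*$. Then one specified parameter vanishes, and the other four are positive rational functions. Their logarithmic form is the residue of the form above. The residue of $R_f$ at $r^*$ is positive on the piece, since the factor which vanishes is increasing in $r$ and the other four are positive.

\smallskip\noindent\textbf{Step 3 - constant levels.}
All steps are flat. The vectors are recovered from the parameters by solving
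\begin{equation}\label{eq:system}
\lambda_i-r_i\lambda_{i+1}=\nu_i,\qquad \mu_i-r_i\mu_{i+1}=\nu'_i,\qquad 0\le i\le N,
\end{equation}
with $\lambda_{N+1},\mu_{N+1}$ given by \eqref{eq:ext}. For each of the four coordinates this linear system has determinant $1+r_0\cdots r_N$. In periodic notation, with $r_{N+1}=1$, $\nu_{N+1}=\theta\alpha_{N+1}$ and $\nu'_{N+1}=0$, its solution is
\[(1+r_0\cdots r_N)\,\lambda_i=\sum_{l=i}^{i+N+1}r_i\cdots r_{l-1}\,\nu_l ,\]
and similarly for $\mu_i$.

Suppose that all $r_l\geq0$ and that all $\nu_l,\nu'_l$ lie in their cones. The summands lie in the half plane from $\alpha_i$ to $-\alpha_i$, so $[\alpha_i\lambda_i]\ge0$. The summands for $\lambda_{i+1}$ lie in the half plane from $\nu_i$ to $-\nu_i$, so $[\lambda_i\lambda_{i+1}]=[\nu_i\lambda_{i+1}]\geq0$. In the same way $[\beta_i\mu_i]\ge0$ and $[\mu_i\mu_{i+1}]\geq0$. These inequalities are strict for generic parameters, and Lemma \ref{lem:levels} then puts the solution in $\Reg'$.

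So each piece is birational to the whole orthant of its parameters. Its form has the density
\[\theta^{-1}(1+r_0^*\cdots r^*_N)^4\prod_f\operatorname{Res}_{r=r_f^*}R_f ,\]
and the sign is the right one because this density is positive on the piece. The sum over the pieces with constant levels is
\begin{equation}\label{eq:const}
\theta^{-1}\sum_{p=0}^4\binom4p\prod_fq_p(f).
\end{equation}

\smallskip\noindent\textbf{Step 4 - nonconstant levels.}
At an \emph{up step} $(i,j)$, where $\epsilon_i=0$ and $\epsilon_j=1$, we have
\begin{equation}\label{eq:up}
\ha_i<\hl_i<\hl_j-\pi<\ha_j,\qquad \hb_i<\hm_i<\hm_j<\hb_j+\pi .
\end{equation}
We add the vectors $\lambda_i,\lambda_j,\mu_i,\mu_j$, subject to \eqref{eq:up}, to the parameters. They range over a birational copy of $\R_{>0}^8$, whose form has the density
\[\frac{[\alpha_i\alpha_j]}{[\alpha_i\lambda_i][\lambda_j\lambda_i][\alpha_j\lambda_j]}\cdot\frac{[\tilde\beta_i\tilde\beta_j]}{[\beta_i\mu_i][\mu_i\mu_j][\beta_j\mu_j]}.\]
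Together with its factor in \eqref{eq:chain}, an up step contributes $-c_+(f)$. A \emph{down step} has no new parameters, and its factor in \eqref{eq:chain} is $-c_-(f)$. There are as many up steps as down steps, so these minus signs cancel.

In the periodic sequence, every maximal run on level $0$ ends at an up step $(h,h+1)$. We solve it backwards by $\lambda_i=r_i\lambda_{i+1}+\nu_i$ and $\mu_i=r_i\mu_{i+1}+\nu'_i$. All the vectors involved lie in one half plane, and induction gives
\[\ha_i\le\hl_i\le\hl_{i+1}<\ha_{h+1},\qquad \hb_i\le\hm_i\le\hm_{i+1}<\hb_{h+1}+\pi .\]

Every maximal run on level $1$ begins at an up step $(h,h+1)$. For a step $(i,i+1)$ in such a run, $\hl_i-\pi>\hl_h>\ha_h\geq\ha_{i+1}-\pi$. So $[\alpha_{i+1}\lambda_i]>0$ and $r^*>0$. We solve the run forwards by $-\lambda_{i+1}=(\nu_i-\lambda_i)/r_i$ and $\mu_{i+1}=(\mu_i-\nu'_i)/r_i$. Induction gives
\[\ha_h<\hl_i-\pi\le\hl_{i+1}-\pi\le\ha_{i+1},\qquad \hb_h<\hm_i\le\hm_{i+1}\le\hb_{i+1}+\pi .\]

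At a down step $(i,j)$ the required monotonicity is then automatic, as $\hl_i-\pi\le\ha_i<\ha_j\le\hl_j$ and $\hm_i\le\hb_i+\pi<\hb_j\le\hm_j$. By Lemma \ref{lem:levels}, each nonempty piece is again birational to the whole orthant of its parameters.

The change of variables is triangular. A step on level $0$ contributes $1$ to its determinant, and a step on level $1$ contributes $r^4$. Summing over the choices in \eqref{eq:rstar}, these steps give $q_0(f)$ and $q_4(f)$ respectively. The choice $r^*=0$ does not occur on level $1$, and accordingly $r^4R_f$ has no pole at $0$.

The pieces with nonconstant levels thus give $\theta^{-1}$ times all the terms of the trace in \eqref{eq:F}, except $\prod q_0$ and $\prod q_4$. Adding \eqref{eq:const} proves \eqref{eq:goal}.
\end{proof}

\begin{ex}
Take $N=1$. In the bases $(\uu_1,\uu_2)$ and $(\beta_0,\beta_2)$ let
\[\alpha_1=(0,1),\quad \lambda_1=(-1,1),\quad \beta_1=(1,1),\quad \mu_1=(0,2).\]
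Then $(q_0,\dots,q_4;c_+,c_-)$ equals $(\frac72,\frac32,\frac12,0,0;\frac14,1)$ for the first step and $(\frac14,\frac14,\frac14,-\frac14,\frac14;\frac18,1)$ for the second. Hence $F_\sigma=\frac72$. In the known three loop integrand \cite{BRY}, three ladders and ten tennis courts have a residue on this boundary. At this point they contribute $\frac78$ and $\frac{21}8$ respectively, in agreement with Proposition \ref{prop:F}.
\end{ex}

\section{Soft loops}

We now send each spectator to $P$ or to $Q$.

\begin{definition}
Fix a point of $\Reg$. A \emph{soft loop at $Q$} is a pair $(\xi,\upsilon)\in\mathbb P(U)\times\mathbb P(U')$ which lies in a gap of the tour of that point. This means that for one of its steps $(i,j)$, $\xi$ is strictly between $(-1)^{\epsilon_i}\lambda_i$ and $(-1)^{\epsilon_j}\lambda_j$, and $\upsilon$ is strictly between $(-1)^{\epsilon_i}\beta_i$ and $(-1)^{\epsilon_j}\beta_j$. Its \emph{weight} on an \emph{arbitrary} tour $\sigma$ is
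\begin{equation}\label{eq:weight}
\Lambda(\sigma)=\sum_{(i,j)\text{ a step of }\sigma}\frac{[\lambda_i\lambda_j][\beta_i\beta_j]}{[\xi\lambda_i][\upsilon\beta_i]\,[\xi\lambda_j][\upsilon\beta_j]}.
\end{equation}
A \emph{soft loop at $P$} and its weight are defined in the same way, with $\alpha_i,\mu_i$ in place of $(-1)^{\epsilon_i}\lambda_i,(-1)^{\epsilon_i}\beta_i$.
\end{definition}

The numerators in \eqref{eq:weight} are $\lr{b_i,b_j}$, and $[\xi\lambda_i][\upsilon\beta_i]$ has the same sign for all $i$. So $\Lambda(\sigma)>0$ for every tour, and the same holds at $P$.

\begin{prop}\label{prop:soft}
Assign each spectator to $P$ or to $Q$. There is an iterated boundary of $\Ampl^L$, of the kind in Observation \ref{obs:res}, which is the product of $\R^3_{>0}$ with the space of points of $\Reg$ equipped with one soft loop for each spectator. The canonical form of the latter space is
\begin{equation}\label{eq:master}
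\sum_\sigma F_\sigma\prod_{l}\Lambda_l(\sigma)
\end{equation}
times the orientation form $\prod_i\omega_i\prod_l[\xi_l\,d\xi_l][\upsilon_l\,d\upsilon_l]$. Here $l$ runs over the soft loops.
\end{prop}
\begin{proof}
Start from the boundary of Lemma \ref{lem:cut}. Write a spectator assigned to $Q$ as
\[\ell=Q+tM+t^2\det(M)P,\qquad M\in U\wedge U',\qquad \lr{M,\lambda_0\wedge\beta_0}=1,\]
where $\det M=-\frac12\lr{M,M}$ is the determinant in suitable bases. Then
\[\lr{\ell,b_i}=t\lr{M,\lambda_i\wedge\beta_i}+O(t^2),\qquad\lr{\ell,Q}=t^2\det M .\]
The case $i=0$ shows that near $t=0$ the region lies in $t>0$. The pairings of $\ell$ with $P$, with the $a_i$ and with the other spectators tend to those of $Q$, which are already required to be positive. So on the boundary $t=0$ the only conditions on $M$ are
\[\det M>0,\qquad p_{13}(M)>0,\qquad \lr{M,\lambda_i\wedge\beta_i}>0\quad(0\le i\le N+1).\]
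In particular this spectator no longer interacts with the others.

For a spectator assigned to $P$ use $\ell=P+tM+t^2\det(M)Q$ with $\lr{M,\alpha_0\wedge\mu_0}=1$. The conditions become $\det M>0$ and $\lr{M,\alpha_i\wedge\mu_i}>0$. There is no condition on $p_{13}$, since $p_{13}(P)>0$.

Take these boundaries for all the spectators, one after the other. Only then take the boundaries $\det M=0$, on which $M=\xi\wedge\upsilon$. In adapted bases $M=\left(\begin{smallmatrix}1&x\\y&z\end{smallmatrix}\right)$, so the induced orientation is that of $dx\,dy$, that is, of $[\xi\,d\xi][\upsilon\,d\upsilon]$ up to a global sign.

At $Q$ the conditions now read $[\xi\lambda_i][\upsilon\beta_i]>0$ for all $i$. By Lemma \ref{lem:levels}(1), they say that $\xi$ and $\upsilon$ lie in corresponding gaps of two cyclically ordered sequences. Besides the gaps of the tour, these sequences have one more, from rung $N+1$ back to rung $0$. The number $p_{13}(\xi\wedge\upsilon)$ is the $\uu_1$ coefficient of $\xi$ times the $\ee_3$ coefficient of $\upsilon$. It is negative on this extra gap and positive on the others. At $P$ the extra gap is empty. So each spectator has become a soft loop.

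Over a piece of $\Reg_\sigma$, a gap is a product of two intervals with rational endpoints. The canonical form of this product is the corresponding summand of \eqref{eq:weight}. Now apply Lemma \ref{lem:can} and Proposition \ref{prop:F}, and sum over gaps and tours.
\end{proof}

\begin{lemma}\label{lem:log}
The same iterated residue of $\I_L^{\log}$ is given by \eqref{eq:master}, with the weight of every soft loop at $Q$ replaced by $\Lambda(\sigma)-\Lambda^0$. Here $\Lambda^0$ is the summand of \eqref{eq:weight} for the pair $(0,N+1)$.
\end{lemma}
\begin{proof}
A term of \eqref{eq:log} has all the poles needed in Lemma \ref{lem:cut} only if $\ell_0$ and all the $a_i,b_i$ lie in one block $B_0$. A spectator assigned to $P$ must lie in $B_0$ as well. Otherwise the only denominator which vanishes at $t=0$ is its $p_{23}$, to first order, while $d\ell$ contains $t^3dt$.

Every other block thus consists of spectators assigned to $Q$. By the proof of Proposition \ref{prop:soft}, with no rungs, its residue is $\prod_l\Lambda^0_l$. Let $C$ be the complement of $B_0$. The sum of the coefficients of these terms, over all partitions $\Pi'$ of $C$, is $\sum_{\Pi'}(-1)^{|\Pi'|}|\Pi'|!=(-1)^{|C|}$. Summing over $C$ gives the claim.
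\end{proof}

\section{Winding tours}

We now choose the point at which \eqref{eq:master} will be evaluated. We may use any external data. Indeed, passing to the standard data multiplies $F_\sigma$ and the weights by positive factors which do not depend on $\sigma$.

\subsection{A negative tour}
\begin{nn}
Fix integers $m\geq3$ and $K\geq1$. Put $\phi=\pi/m$ and $J=N+1=mK$, and fix an angle $\delta\in(\phi,\pi-\phi)$. Identify $U$ and $U'$ with the Euclidean plane, and let $e(x)=(\cos x,\sin x)$. For $j\in\mathbb Z$, the \emph{model rung} $j$ is
\[\alpha=\beta=e(j\phi),\qquad \lambda=\mu=e(j\phi+\delta).\]
Model rung $j+m$ is minus model rung $j$.

We distribute the labels among $m$ \emph{sites}, indexed by $\mathbb Z/m$. The label $jK+l$, with $0\le l<K$, belongs to site $j$. In particular $0$ and $N+1$ both belong to site $0$. A tour is \emph{winding} if $\sigma_i$ belongs to site $i$ for every $i$, or to site $-i$ for every $i$. Such a tour goes $K$ times around the sites.
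\end{nn}

Put
\[A=\frac{\sin(\delta-\phi)}{\sin\delta},\qquad B=\frac{\sin\delta}{\sin(\delta+\phi)},\qquad c=\sqrt{A/B},\qquad g=\sqrt{AB}.\]
Then $B-A=\sin^2\phi/(\sin\delta\sin(\delta+\phi))>0$, so $0<c<1$. Put also $\kappa=\frac12(3c-c^3)$ and $s=(1-c^2)^2/(2c)$, and define
\begin{equation}\label{eq:V}
V=\tr\begin{pmatrix}\kappa g^{-2}&s\\s&\kappa g^2\end{pmatrix}^{J}+6\Big(\frac{c+c^{-1}}2\Big)^{J}-(-1)^K\,4\,(g^J+g^{-J}).
\end{equation}

\begin{lemma}\label{lem:model}
Consider the degenerate configuration in which rung $jK+l$ equals model rung $j$. If $\sigma$ is winding, then $F_\sigma$ is continuous at this configuration, and its value is a positive multiple of $V$.
\end{lemma}
\begin{proof}
For the pair of model rungs $(j,j+1)$,
\[R_f(r)=\frac1{C\,r(r-A)^2(B-r)^2},\qquad C=\sin^2\delta\,\sin^2(\delta+\phi).\]
Each $q_p$ is the integral over a contour which encloses $0$ and $A$ but not $B$. So it is continuous under perturbations of the rungs. Computing the residues,
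\[C(B-A)^3\,(q_0,\dots,q_4)=\Big(\frac{3B-A}{B^2},\ 2,\ A+B,\ 2AB,\ A^2(3B-A)\Big).\]
Moreover $c_-=1/\sin^2\phi$ and $c_+=1/(\sin^4\delta\sin^2\phi)$, so $C\sqrt{c_+c_-}=1/(B(B-A))$. After division by the positive number $2g/(C(B-A)^3)$ we obtain
\[(q_0,\dots,q_4)=\Big(\kappa g^{-2},\ g^{-1},\ \frac{c+c^{-1}}2,\ g,\ \kappa g^2\Big),\qquad\sqrt{c_+c_-}=s .\]
For the pair $(j,j-1)$ we replace $\phi$ by $-\phi$. This preserves $c$ and inverts $g$, so it does not change $V$.

By Observation \ref{obs:sign} we may choose the signs so that $\sigma_i$ is model rung $\pm i$ for $1\le i\le N$. The last rung of the tour is fixed, and equals minus model rung $0$. On the other hand, model rung $\pm J$ is $(-1)^K$ times model rung $0$. So for even $K$ the last step differs from the others by negating a rung, which changes the signs of its $q_1$ and $q_3$. Now \eqref{eq:F} gives \eqref{eq:V}.
\end{proof}

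For odd $K$ every term of $V$ is positive. For even $K$ we have the following.

\begin{prop}\label{prop:neg}
There exist $m$, $K$ and $\delta$ for which $V<0$.
\end{prop}
\begin{proof}
Fix $S,H>0$ and let $m\to\infty$. Choose even $K$ with $J\phi^4\to4S$, and choose $\delta$ with $\gamma=\cot\delta=H/(J\phi)$. Then $\gamma\to0$, and
\[c^2=\cos^2\phi-\gamma^2\sin^2\phi,\qquad g^2=\frac{1-\gamma\tan\phi}{1+\gamma\tan\phi}.\]
Put $u=-\log c$. Then $u\sim\phi^2/2$, $Ju^2\to S$ and $J\log g\to-H$. Since
\[\kappa=1-\tfrac32u^2+O(u^3),\qquad s=2u^2+O(u^3),\qquad \tfrac12(c+c^{-1})=1+\tfrac12u^2+O(u^4),\]
the matrix in \eqref{eq:V} equals
\[\mathrm{Id}+\frac1J\begin{pmatrix}-\frac32S+2H&2S\\2S&-\frac32S-2H\end{pmatrix}+o(1/J).\]
Therefore $V$ tends to
\[V_\infty=2e^{-3S/2}\cosh\big(2\sqrt{H^2+S^2}\big)+6e^{S/2}-8\cosh H .\]
Expand this in $S$ and $H^2$. The constant and linear terms cancel, and
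\[V_\infty=H^4-6SH^2+7S^2+O\big((S+H^2)^3\big).\]
For $H^2=3S$ this is $-2S^2+O(S^3)$, which is negative for small $S$.
\end{proof}

\subsection{Selecting the winding tours}
We separate the rungs of each site, to obtain a point of $\Reg$. We then place soft loops at $P$ which penalize steps inside a site, and soft loops at $Q$ which reward passing through a site without turning back.

\begin{prop}\label{prop:select}
Suppose $V\neq0$. There are a generic point of $\Reg$ and a finite list of soft loops, at least one of them at $P$, with the following properties.
\begin{enumerate}
\item $F_\sigma$ has the sign of $V$ for every winding tour $\sigma$.
\item The product $W(\sigma)$ of the weights in the list is positive, and is larger on every winding tour than on every other tour.
\end{enumerate}
Property (2) also holds for the modified weights of Lemma \ref{lem:log}.
\end{prop}
\begin{proof}
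\textbf{Step 1 - the point.}
Let $\eta,\zeta>0$ be small. For $i=jK+l\le N$ put
\[\alpha_i=e(j\phi+l\zeta),\qquad\beta_i=e(j\phi+l\eta),\]
and put $\beta_{N+1}=e(\pi-\eta)$ and $\theta=\zeta$. We define $\lambda_i,\mu_i$ by solving \eqref{eq:system} with the following data.

For a step $(i,i+1)$ from one site to the next, take a fixed $r\in(A,B)$ and the vectors $\nu,\nu'$ which it gives for the two model rungs. These lie in the interiors of the required cones when $\eta,\zeta$ are small. For a step inside a site take
\[r=1,\qquad \nu=\zeta(\alpha_i+\alpha_{i+1}),\qquad \nu'=\zeta(\beta_i+\beta_{i+1}).\]
By Step 3 in the proof of Proposition \ref{prop:F}, the solution satisfies the conditions of Lemma \ref{lem:levels} with constant levels, and it does so strictly. So every generic configuration near it lies in $\Reg$. All the properties we establish below are open, so such a perturbation will do no harm.

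At $\zeta=0$ the system is solved by the model vectors. Hence $\alpha_i,\lambda_i,\mu_i$ are within $O(\zeta)$ of their model values, while the $\beta_i$ depend only on $\eta$. By Lemma \ref{lem:model}, property (1) holds whenever $\eta$ and $\zeta$ are small enough.

\smallskip\noindent\textbf{Step 2 - soft loops at $P$.}
For each site $j$ take $\xi=e(j\phi+\sqrt\zeta)$ and $\upsilon=e(j\phi+\delta+\sqrt\zeta)$. This pair lies in the gap which follows the site. The summand of its weight for a step $(i,i')$ is
\[\big(\cot(\ha_i-\hat\xi)-\cot(\ha_{i'}-\hat\xi)\big)\big(\cot(\hm_i-\hat\upsilon)-\cot(\hm_{i'}-\hat\upsilon)\big).\]
As $\zeta\to0$ this is $(1+o(1))/\zeta$ if exactly one of $i,i'$ is in site $j$, and is $O(1)$ otherwise. So $\zeta\Lambda(\sigma)$ tends to the number $n_j(\sigma)$ of steps with exactly one end in site $j$.

Each site contains $2K$ ends of steps. Hence $\Gamma(\sigma)=\prod_j n_j(\sigma)/(2K)$ is at most $1$, with equality exactly when no step of $\sigma$ lies inside a site. Call such tours \emph{spread}. Winding tours are spread.

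\smallskip\noindent\textbf{Step 3 - soft loops at $Q$.}
Let $0<h<\eta$. For each $1\le i\le N$ take two soft loops, one in each gap adjacent to rung $i$. Their $\upsilon$ have the arguments $\hb_i\pm\arctan h$, and their $\xi$ will tend to $\lambda_i$.

Given a tour $\sigma$, let $w_i,w'_i$ be the values of $\cot(\hb_{i'}-\hb_i)$ for the two neighbors $i'$ of $i$ in $\sigma$. As $\xi\to\lambda_i$, only the two summands of \eqref{eq:weight} which contain $i$ are unbounded. In particular $\Lambda^0$ stays bounded. So after division by a positive factor independent of $\sigma$, both $\Lambda(\sigma)$ and $\Lambda(\sigma)-\Lambda^0$ tend to
\[\frac1{1\mp hw_i}+\frac1{1\mp hw'_i}.\]
The product of these $2N$ limits, divided by $4^N$, is
\[\Psi(\sigma)=\prod_{i=1}^N\frac{1-\frac14h^2(w_i+w'_i)^2}{(1-h^2w_i^2)(1-h^2w_i'^2)}=1+\frac{h^2}4G(\sigma)+O(h^4),\]
where
\[G(\sigma)=\sum_{i=1}^N\big(3w_i^2+3w_i'^2-2w_iw'_i\big).\]

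Let $\sigma$ be spread and let $\eta\to0$. In the limit $|w_i|,|w'_i|\le\cot\phi$. So each summand of $G$ is at most $8\cot^2\phi$, with equality exactly when the neighbors of $i$ lie in the two sites adjacent to its own, one in each. Equality holds for all $i$ exactly when $\sigma$ is winding.

\smallskip\noindent\textbf{Step 4 - the order of the choices.}
First choose $\eta$ small enough for Step 1, and so that $G$ is larger on every winding tour than on every other spread tour. Next choose $h$ so small that $\Psi$ has the same property and is positive on all tours. The function $\Psi$ does not depend on $\zeta$. So we can now choose an integer $p\geq1$ for which $\Gamma^p\Psi$ is larger on every winding tour than on every other tour, spread or not.

Our list consists of $p$ copies of each soft loop of Step 2, and one copy of each soft loop of Step 3. Choose $\zeta$ small enough, and finally choose the $\xi$ of Step 3 close enough to the $\lambda_i$. Then $W$ is, up to a positive constant, as close as we wish to $\Gamma^p\Psi$.
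\end{proof}

\section{The failure of positivity}

\subsection{Four particles}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $m,K,\delta$ with $V\neq0$, and take the point and the list given by Proposition \ref{prop:select}. Let $a$ be the length of the list, and let $\Lambda$ be the weight of one of its soft loops at $P$. Every large $L$ can be written as
\[L=2N+1+ab+j,\qquad 0\le j<a,\]
with $b$ large. Use $b$ copies of the list, and $j$ more copies of this soft loop at $P$. Repetitions are allowed, since there are no conditions between different soft loops. Then \eqref{eq:master} becomes
\[\sum_\sigma F_\sigma\,\Lambda(\sigma)^j\,W(\sigma)^b .\]

This is a finite sum, and the point of $\Reg$ does not depend on $b$. The tours which maximize $W$ are winding, and all their coefficients $F_\sigma\Lambda(\sigma)^j$ have the sign of $V$. So for all large $b$, and every $0\le j<a$, the sum has the sign of $V$. By continuity the same is true at nearby generic points.

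By Proposition \ref{prop:soft} and Observation \ref{obs:res}, $\I_L$ has the sign of $V$ on a nonempty open subset of $\Ampl^L$. By Lemma \ref{lem:log} the same argument applies to $\I_L^{\log}$. Finally, $V<0$ for the parameters of Proposition \ref{prop:neg}, and $V>0$ for $K=1$.
\end{proof}

\subsection{Other particle numbers and helicities}
Let $n\geq k+4$, and let $Z$ be a positive $n\times(k+4)$ matrix. For $Y$ in the interior of the tree amplituhedron $\Ampl_{n,k,4}(Z)$, let $z_i$ be the image of the row $Z_i$ in $\R^{k+4}/Y$, and put $z_{n+1}=(-1)^{k-1}z_1$. For generic such $Y$ and a suitable orientation of the quotient, $\lr{z_iz_{i+1}z_jz_{j+1}}>0$ whenever the four indices are distinct modulo $n$. Moreover, the sequence $(\lr{z_1z_2z_3z_i})_{i=4}^n$ has $k$ sign changes \cite{AHTT}.

We use the sign flip definition of the loop amplituhedron \cite{AHTT}. A point of $\Ampl^L_{n,k}(Z)$ consists of such a $Y$ and of $L$ oriented planes in $\R^{k+4}/Y$ which pair positively with each other. Each plane $\ell$ must satisfy $\lr{\ell z_iz_{i+1}}>0$ for all $i$, and the sequence $(\lr{\ell z_1z_i})_{i=2}^n$ must have $k+2$ sign changes. The space carries the product orientation.

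\begin{theorem}\label{thm:nk}
Suppose that the canonical form of $\Ampl_{n,k,4}(Z)$ is not identically zero. Then for every $L\geq L_0$ the canonical form of $\Ampl^L_{n,k}(Z)$ takes both signs on $\Ampl^L_{n,k}(Z)$.
\end{theorem}

For $k=0$ the tree form is the constant $1$. If the hypothesis failed for some $Z$, the conjecture would already fail for that $Z$ at tree level.

\begin{proof}
The group $\operatorname{diag}(t,1,1,t)$, $t>0$, preserves $\Ampl^L$, and contracts every loop to $Q$ as $t\to0$. Taking $t=p_{12}/p_{23}$ of the first loop as a coordinate, we get $\Ampl^L\simeq\R_{>0}\times\bar\Ampl$. By Theorem \ref{thm:main}, $\Omega(\bar\Ampl)$ takes both signs on $\bar\Ampl$.

Identify $\R^{k+4}/Y$ with $\R^4$ using the basis $z_1,\dots,z_4$, and use the same coordinates for the loops of $\Ampl^L_{n,k}(Z)$. As $t\to0$ every loop tends to $\pm z_2\wedge z_3$. The conditions $\lr{\ell z_iz_{i+1}}>0$ with $i\geq4$ select the plus sign, and are then automatic. Those with $i=1,2,3$ say that $p_{34},p_{14},p_{12}>0$.

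The sequence $\lr{\ell z_1z_i}$ begins with $p_{34},-p_{24},p_{23}$. From $i=4$ on it has the signs of $\lr{z_1z_2z_3z_i}$. It therefore has $k+2$ sign changes exactly when $p_{24}>0$.

Thus the boundary at $t=0$ is $\Ampl_{n,k,4}(Z)\times\bar\Ampl$. Its canonical form is the product of the two forms, and so takes both signs. Observation \ref{obs:res} completes the proof.
\end{proof}

\begin{rmk}
We have not estimated $L_0$, and our examples are large. For instance $m=7$, $K=14$ and $g^J=e^{-9/5}$ give $V\approx-0.16$. This takes $195$ loops before any soft loop is added, far beyond the range of the numerical tests in \cite{AHHT}.

The argument needs the sum over tours, which has no counterpart at tree level. It does not decide whether the tree form is positive for all $k$, nor whether the integrand is positive at a given small loop order. It also makes no claim about amplitudes after integration.
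\end{rmk}

\begin{thebibliography}{ABCGPT16}
\bibitem[ABL17]{AHBL} N. Arkani-Hamed, Y. Bai and T. Lam, \emph{Positive geometries and canonical forms}, JHEP 11 (2017), 039.
\bibitem[ABCGPT16]{ABCGPT} N. Arkani-Hamed, J. Bourjaily, F. Cachazo, A. Goncharov, A. Postnikov and J. Trnka, \emph{Grassmannian geometry of scattering amplitudes}, Cambridge University Press, 2016.
\bibitem[AHT15]{AHHT} N. Arkani-Hamed, A. Hodges and J. Trnka, \emph{Positive amplitudes in the amplituhedron}, JHEP 08 (2015), 030. arXiv:1412.8478.
\bibitem[ATT18]{AHTT} N. Arkani-Hamed, H. Thomas and J. Trnka, \emph{Unwinding the amplituhedron in binary}, JHEP 01 (2018), 016.
\bibitem[AT14a]{AHT} N. Arkani-Hamed and J. Trnka, \emph{The amplituhedron}, JHEP 10 (2014), 030.
\bibitem[AT14b]{AHT2} N. Arkani-Hamed and J. Trnka, \emph{Into the amplituhedron}, JHEP 12 (2014), 182. arXiv:1312.7878.
\bibitem[BRY97]{BRY} Z. Bern, J. S. Rozowsky and B. Yan, \emph{Two-loop four-gluon amplitudes in $N=4$ super-Yang--Mills}, Phys. Lett. B 401 (1997), 273--282.
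\bibitem[BD25]{BD} F. Brown and C. Dupont, \emph{Positive geometries and canonical forms via mixed Hodge theory}, arXiv:2501.03202.
\bibitem[Del71]{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.
\bibitem[DHS23]{DHS} G. Dian, P. Heslop and A. Stewart, \emph{Internal boundaries of the loop amplituhedron}, SciPost Phys. 15 (2023), 098.
\bibitem[ELT25]{ELT} C. Even-Zohar, T. Lakrec and R. J. Tessler, \emph{The amplituhedron BCFW triangulation}, Invent. Math. 239 (2025), 1009--1138.
\bibitem[Gal26]{Gal} P. Galashin, \emph{Amplituhedra and origami, II: loop level}, arXiv:2606.03439.
\bibitem[HLTZ20]{HLTZ} E. Herrmann, C. Langer, J. Trnka and M. Zheng, \emph{Positive geometry, local triangulations, and the dual of the amplituhedron}, arXiv:2009.05607.
\bibitem[LY19]{LYS} C. Langer and A. Yelleshpur Srikant, \emph{All-loop cuts from the amplituhedron}, arXiv:1902.05951.
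\bibitem[PS08]{PS} C. Peters and J. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.
\bibitem[Ram26]{Ram} P. Raman, \emph{Lecture notes on positivity properties of scattering amplitudes}, arXiv:2603.28454.
\bibitem[Tes25]{Tes} R. Tessler, \emph{Notes on the one-loop amplituhedron and its BCFW tiling}, arXiv preprint, June 2025.
\end{thebibliography}
\end{document}
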